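# Logarithmic Corrections to the Current for the Totally Asymmetric Exclusion Process in a Random Environment

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and Statement of Main Results

An *environment* is a sequence $\alpha=\{\alpha_x\}_{x\in\mathbb Z}$ of positive numbers, sampled from a measure $P$. Given $\alpha$, the totally asymmetric simple exclusion process (TASEP) has at most one particle on each site of $\mathbb Z$, and a particle at $x$ jumps to $x+1$ at rate $\alpha_x$ when $x+1$ is empty. We call this pair of sites *bond* $x$. We write $P_\alpha$ for the *quenched* law of the process and $\mathbb P$ for the *annealed* law, which is the joint law of the environment and the process.

Let $J(t)$ be the number of jumps across bond $0$ up to time $t$, and let $T_n$ be the time of the $n$th such jump. A configuration has *densities* $(\rho_-,\rho_+)$ if the fractions of occupied sites in $[-n,0]$ and $[0,n]$ converge to $\rho_-$ and $\rho_+$. In the *step* configuration, the occupied sites are the non-positive integers.

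We also consider the open segment formed by the bonds $1,\dots,N$. Here particles enter site $2$ at rate $\alpha_1$ when it is empty, and leave site $N$ at rate $\alpha_N$. Its stationary current is denoted by $j_N$.

All of our results are proved under the following hypothesis.

**Assumption 1.** Under $P$ the rates $\alpha_x$ are i.i.d., bounded and non-constant, with $r:=\operatorname{ess\,inf}\alpha_0>0$.

We put
$$p:=P(\alpha_0=r)\in[0,1),\qquad \lambda:=\log(1/p)\in(0,\infty].$$

Seppäläinen [13] proved the hydrodynamic limit for this model. In particular, there is a concave function $f$ such that, for $P$-a.e. $\alpha$, we have $J(t)/t\to f(\rho)$ in $P_\alpha$-probability when $\rho_-=\rho_+=\rho$. Tripathy and Barma [15] observed that $f$ is constant on an interval of densities, where the current is limited by long stretches of slow bonds. Bahadoran and Bodineau [3] proved that this *plateau* exists for dilute disorder, and Sly [14] proved it for general disorder. Thus
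$$\Delta:=\sup\{|\rho-\tfrac12| : f(\rho)=r/4\}>0 .$$

These results do not give the rate of convergence to $r/4$. Krug [9] predicted that the error is of order $1/\log N$ for two-valued rates. The heuristic replaces the whole system by its longest run of slow bonds, and is known as the single-bottleneck approximation [7]. One inequality follows from monotonicity, since no system carries more current than one of its parts. The other inequality has, to our knowledge, remained open. The difficulty is that the longest run is not attached to ideal reservoirs, and that longer stretches containing a few fast bonds might be worse bottlenecks.

We prove the prediction with its exact constant.

**Theorem 1.1.** *Let Assumption 1 hold. Then, $P$-a.s.,*
$$\lim_{N\to\infty}\Big(j_N-\frac r4\Big)\log N=\frac{3r\lambda}{8}.$$
*If $P(\alpha_0<r+\varepsilon)=\varepsilon^{a+o(1)}$ as $\varepsilon\to0$ for some $a>0$, then there are constants $0<c<C<\infty$ such that, $P$-a.s. for all large $N$,*
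$$c\,\frac{\log\log N}{\log N}\le j_N-\frac r4\le C\,\frac{\log\log N}{\log N}.$$

The same constant appears on $\mathbb Z$, at every density inside the plateau.

**Theorem 1.2.** *Let Assumption 1 hold, and let the initial configuration have densities $\rho_->\frac12-\Delta$ and $\rho_+<\frac12+\Delta$. Then, $\mathbb P$-a.s.,*
$$\lim_{t\to\infty}\frac{\log t}{t}\Big(J(t)-\frac{rt}{4}\Big)=\frac{3r\lambda}{8}.$$

For the step configuration, $T_{n+1}$ is the weight of the optimal path in a last passage percolation model (see Section 2). Let $R_n$ be the largest distance from the origin reached by this path. The path is a zero-temperature directed polymer with both point and columnar disorder. Such polymers were predicted in [2, 10] to wander a distance $n/(\log n)^{\psi}$. The next theorem shows that $\psi=2$ in an averaged sense.

**Theorem 1.3.** *Let Assumption 1 hold, and let $p>0$. Then, $\mathbb P$-a.s., $R_n=n^{1-o(1)}$, $R_n=o(n/\log n)$, and*
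$$\lim_{N\to\infty}\ \log N\sum_{n\ge N}\frac{R_n}{n^2}=\frac{3\lambda}{4\Delta}.$$

Finally, the quenched fluctuation exponent is $1/2$, in place of the exponent $1/3$ of the homogeneous process [8].

**Theorem 1.4.** *Let Assumption 1 hold, let $p>0$, and start from the step configuration. Then $\operatorname{Var}_\alpha T_n\le Cn$ and, for $P$-a.e. $\alpha$ and every $\varepsilon>0$,*
$$\lim_{n\to\infty}\ \sup_{u\in\mathbb R}P_\alpha\big(|T_n-u|\le n^{1/2-\varepsilon}\big)=0 .$$

**Remarks:**

**1.** When $p=0$, the limits in Theorems 1.1 and 1.2 are $+\infty$. We do not identify the constant in the second part of Theorem 1.1.

**2.** The limit in Theorem 1.3 is the one that would result from $R_n\sim\frac{3\lambda}{4\Delta}\,n/\log^2 n$. We do not prove that $R_n$ has this order for individual $n$.

Section 2 sets up the last passage model. Section 3 bounds exponential moments in a homogeneous strip of width $W$, with an error $o(1/W)$ per step. In Section 4 we cut an arbitrary path each time it has crossed $W$ columns, and show that the fast bonds crossed pay for the cuts. This proves Theorem 1.1. Section 5 computes the cost of travelling to a distant bottleneck, and Section 6 contains the proofs of the other three theorems.

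## 2. Introductory Lemmas

By rescaling time we may take $r=1$. Put $w_x:=1/\alpha_x\in(0,1]$. The letters $C,c$ denote positive constants that may change from line to line. All intervals are intervals of $\mathbb Z$ with at least two points, and we refer to their points as *columns*.

Let $\{Y_{x,s}: x+s\text{ even}\}$ be independent exponential variables of mean one, independent of $\alpha$. An $m$-step *path* started at time $s$ is a nearest neighbor sequence $\pi_0,\dots,\pi_m$ in $\mathbb Z$ with $\pi_0+s$ even. Its *weight* is
$$\sum_{i=0}^{m-1}w_{\pi_i}Y_{\pi_i,s+i}.$$
Let $L^I_s(x,y;m)$ be the maximal weight of such a path from $x$ to $y$ that stays in the interval $I$. It is $-\infty$ if there is no such path. The mean
$$V^I(x,y;m):=E_\alpha L^I_s(x,y;m)$$
does not depend on $s$. We omit $I$ when $I=\mathbb Z$.

For an initial configuration $\eta$, define $s_0(0)=0$ and $s_0(x)-s_0(x-1)=1-2\eta(x)$. Let $T(x,s_0(x)+2k)$ be the time of the $(k+1)$st jump across bond $x$, and let $T(x,s)=0$ for $s<s_0(x)$. As is well known [12, 13], the process can be constructed so that
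$$T(x,s)=\max\{T(x-1,s-1),\,T(x+1,s-1)\}+w_xY_{x,s}.\tag{2.1}$$
Iterating gives
$$T_{n+1}=w_0Y_{0,2n}+\max_x L_{s_0(x)}\big(x,0;2n-s_0(x)\big).\tag{2.2}$$
The term with $x=0$ is
$$\Lambda_n:=L_0(0,0;2n).$$
For the step configuration, $s_0(x)=|x|$ and this term is the largest. The path attaining it is a.s. unique, and $R_n=\max_i|\pi_i|$ for this path.

For finite $I$, let $Z^I_m$ be the maximal weight of an $m$-step path in $I$ started at a given time, with both endpoints free. By the subadditive ergodic theorem, $Z^I_m/m$ converges a.s. and in $L^1$ to a constant $g(I)$, and
$$E_\alpha Z^I_m\ge g(I)\,m\qquad\text{for even } m.\tag{2.3}$$
The open segment satisfies (2.1) with the missing neighbors omitted. Hence
$$j_N=\frac1{2g([1,N])}.\tag{2.4}$$

**Lemma 2.1.** *Whenever the quantities involved are finite,*
$$V^I(x,z;m+m')\ge V^I(x,y;m)+V^I(y,z;m'),\tag{2.5}$$
$$|V^I(x,y;m)-V^I(y,x;m)|\le1.\tag{2.6}$$
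*If $I$ is finite, then $V^I(x,x;2m)/2m\to g(I)$ and*
$$V^I(x,y;m)\le g(I)\,m+1.\tag{2.7}$$

*Proof.* Concatenation of paths gives (2.5). Reversing time shows that the difference in (2.6) equals $|w_x-w_y|$.

The endpoints of any path in $I$ can be joined to $x$ in a bounded number of steps, and weights are non-negative. This identifies the limit. By (2.5) the limit is also a supremum, so
$$V^I(x,y;m)+V^I(y,x;m)\le 2m\,g(I).$$
Together with (2.6), this gives (2.7). $\square$

We will use three known facts. The first two concern the homogeneous case $w\equiv1$.

**(F1)** Derrida, Domany and Mukamel [6] showed that the open TASEP on $k$ sites, with all rates equal to one, has current $\frac{k+2}{2(2k+1)}$. By (2.4), the value of $g$ for a homogeneous interval of $W$ columns is
$$g_W=2-\frac3{W+1}.$$

**(F2)** For $w\equiv1$, Rost's shape theorem [12] and superadditivity give $V(x,y;m)\le2m$. By Johansson [8] and Ledoux and Rider [11], if $z=|x-y|\le m/2$ has the parity of $m$, then
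$$P_\alpha\Big(\big|L_s(x,y;m)-m-\sqrt{m^2-z^2}\big|\ge t\,m^{1/3}\Big)\le Ce^{-ct},\qquad t\ge0 .$$

By monotonicity, $V(x,y;m)\le2m$ and $g(I)\le2$ in every environment.

**(F3)** Let $H$ be the maximal weight over a finite, non-empty family of $m$-step paths. As a function of $Y$, its gradient has $\ell^2$ norm at most $\sqrt m$ and $\ell^\infty$ norm at most one. Talagrand's inequality for the exponential distribution, in the form proved in [4], gives
$$P_\alpha\big(|H-E_\alpha H|\ge t\big)\le2\exp\{-c\min(t^2/m,\,t)\}.$$
In particular, $E_\alpha e^{\theta(H-E_\alpha H)}\le e^{C\theta^2m}$ for $|\theta|\le c$. The constants are universal.

**Lemma 2.2.** *$\mathbb P$-a.s., for all large $n$, every finite passage time with $|x|,|y|,|s|,m\le4n$, and with $I=\mathbb Z$ or $I\subset[-4n,4n]$, satisfies*
$$|L^I_s(x,y;m)-V^I(x,y;m)|\le\sqrt m\,\log^2n .$$

*Proof.* There are polynomially many inequalities, and by (F3) each fails with probability at most $2e^{-c\log^2n}$. Apply the Borel–Cantelli lemma. $\square$

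The last lemma compares a given environment with the homogeneous one. A comparison of this type also underlies [14].

**Lemma 2.3.** *There are non-negative variables $Y'_{x,s}$, independent of $Y$ and with mean $1-w_x$, such that the variables $Y^*_{x,s}:=w_xY_{x,s}+Y'_{x,s}$ are independent exponentials of mean one.*

*Proof.* Independently for each $(x,s)$, let $Y'_{x,s}$ be zero with probability $w_x$ and exponential of mean one otherwise. The Laplace transform of $Y^*_{x,s}$ is
$$\frac1{1+w_xu}\Big(w_x+\frac{1-w_x}{1+u}\Big)=\frac1{1+u}.\qquad\square$$

## 3. Passage Times in a Homogeneous Strip

In this section $w\equiv1$ and $I=[1,W]$, and we write $Z_m=Z^I_m$. Define
$$\theta:=W^{-0.98},\qquad \gamma_W:=g_W+W^{-1.02}=2-\frac{3+o(1)}W .$$
The particular exponents are unimportant. What matters is that $\theta W$ is large. In that range, (F3) alone gives an error of order $\theta\gg1/W$ per step, which would hide the correction in (F1).

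**Proposition 3.1.** *For all large $W$,*
$$\sum_{m\ge0}E\,e^{\theta(Z_m-\gamma_Wm)}\le W^5 .$$

We split time into blocks of length $b:=2\lceil W^{1.8}\rceil$, and first estimate the mean of one block.

**Lemma 3.2.** *For all large $W$, $\ EZ_b\le g_Wb+CW^{3/4}$.*

*Proof.* Let $h=2\lceil W^{3/4}\rceil$, $k=\lceil\sqrt W\rceil$ and $M=(k+2)h$. We claim that
$$V^I(x,y;M)\ge2M-CW^{3/4}\tag{3.1}$$
for all $x,y\in I$ of equal parity.

Move each of $x$ and $y$ by $h$ toward the center of $I$, obtaining points $x_0,x_k\in[h+1,W-h]$. Choose $x_1,\dots,x_{k-1}$ between them, of the same parity, with $|x_i-x_{i-1}|\le\sqrt W+2$. An $h$-step path from $x_{i-1}$ cannot leave $I$. Therefore (F2) gives
$$V^I(x_{i-1},x_i;h)\ge2h-\frac{(\sqrt W+2)^2}{h}-Ch^{1/3}\ge2h-CW^{1/4}.$$
The first and last $h$ steps have non-negative weight, so (3.1) follows from (2.5).

Now divide time into intervals whose lengths are alternately $b$ and $M$. On each interval of length $b$ take the optimal path with free endpoints, and join these paths optimally across the intervals of length $M$. The endpoints to be joined are independent of the weights used to join them. Hence
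$$g_W(b+M)\ge EZ_b+2M-CW^{3/4}.$$
Since $g_W\le2$, the lemma follows. $\square$

*Proof of Proposition 3.1.* Let $D=Z_b-EZ_b$. A union bound over the endpoints in (F2) gives $E(Z_b-2b)^+\le Cb^{1/3}\log W$. By (2.3) and (F1), $EZ_b\ge2b-3b/W$. Thus
$$E|D|=2ED^+\le Cb^{1/3}\log W+\frac{6b}{W}\le CW^{0.8}.$$
Since $\theta\sqrt b\to0$, (F3) gives $E\big[|D|^3e^{2\theta|D|}\big]\le Cb^{3/2}$. By the Cauchy–Schwarz inequality,
$$E\big[D^2e^{\theta|D|}\big]\le CW^{0.4}\,b^{3/4}\le Cb\,W^{-0.05}.$$
Using $e^u\le1+u+u^2e^{|u|}$ and Lemma 3.2, we obtain
$$\log Ee^{\theta Z_b}\le\theta b\big(g_W+CW^{-1.05}+C\theta W^{-0.05}\big)\le\theta b\big(g_W+\tfrac12W^{-1.02}\big).$$

For $m'<b$, we sum over the endpoints and use (2.7) and (F3). This gives
$$Ee^{\theta Z_{m'}}\le W^2\exp\{\theta(g_Wm'+1)+C\theta^2b\}\le2W^2e^{\theta g_Wm'} .$$
If $m=qb+m'$, then $Z_m$ is at most the sum of $q$ copies of $Z_b$ and one copy of $Z_{m'}$, all independent. Since $\theta W^{-1.02}=W^{-2}$, it follows that
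$$Ee^{\theta(Z_m-\gamma_Wm)}\le2W^2e^{-m/(2W^2)}.$$
Summing over $m$ completes the proof. $\square$

## 4. Asymptotics of the Current in a Segment

We return to the random environment. An interval $I$ of $W$ columns will be called a *$W$-trap* if
$$\sum_{x\in I}(1-w_x)<W^{0.99}.$$
The next proposition is the main estimate of the paper. It bounds passage times in a region without $W$-traps, however long the region is, at nearly the rate of a single homogeneous strip of width $W$.

**Proposition 4.1.** *The following holds for all large $W$. If the finite interval $U$ contains no $W$-trap, then*
$$V^U(x,y;m)\le\gamma_Wm+W\qquad\text{for all }x,y,m.$$
*In particular, $g(U)\le\gamma_W$.*

*Proof.* Cut a path in $U$ at the first time it has visited $W$ distinct columns, and repeat from that point. This produces some number of *complete* pieces, followed by a final piece that visits fewer than $W$ columns.

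Consider the complete pieces with given starting time, given endpoints $x',y'$, and $m'$ steps. The column $y'$ is an extreme point of the range of such a piece. So all of them have the same range $I\subset U$, and each collects weight in every column of $I\setminus\{y'\}$. Let $K$ be their maximal weight, and let $Z^*_{m'}$ be the free passage time in $I$ for the weights $Y^*$ of Lemma 2.3.

The piece attaining $K$ is a function of $Y$. Since $I$ is not a trap, the variables $Y'$ along this piece have total conditional mean at least $W^{0.99}-1$. Jensen's inequality gives
$$E_\alpha\big[e^{\theta Z^*_{m'}}\,\big|\,Y\big]\ge\exp\{\theta(K+W^{0.99}-1)\}.$$
Given $x'$, there are at most $2W$ choices of $y'$. By Proposition 3.1,
$$\sum_{y',m'}E_\alpha e^{\theta(K-\gamma_Wm')}\le2W\cdot W^5\cdot e^{1-W^{0.01}}\le\tfrac12 .\tag{4.1}$$

The final piece lies in one of the $W$ intervals of $W$ columns that contain its starting point. Since $w\le1$, its corresponding exponential moment is at most $W^6$.

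Once the cut points are fixed, different pieces use weights at disjoint times and are independent. Summing over the cut points and using (4.1),
$$E_\alpha\exp\big\{\theta\big(L^U_s(x,y;m)-\gamma_Wm\big)\big\}\le\sum_{k\ge0}2^{-k}W^6=2W^6 .$$
By Jensen's inequality, $V^U(x,y;m)\le\gamma_Wm+\theta^{-1}\log(2W^6)\le\gamma_Wm+W$. The last claim follows from Lemma 2.1. $\square$

Next we count traps. Let $F(\varepsilon):=P(w_0>1-\varepsilon)$, so that $F(\varepsilon)\to p$ as $\varepsilon\to0$. In a $W$-trap, fewer than $W^{0.995}$ columns have $1-w_x\ge W^{-0.005}$. There are $e^{o(W)}$ ways to choose them, and so
$$P\big([1,W]\text{ is a }W\text{-trap}\big)\le e^{o(W)}\,F(W^{-0.005})^{W-W^{0.995}}.\tag{4.2}$$

**Lemma 4.2.** *Let $a>0$, $0<\lambda'<\lambda$ and $W_n=\lceil a\log n\rceil$. Then, $P$-a.s. for all large $n$, there are at most $n^{1-a\lambda'}$ $W_n$-traps in $[-2n,2n]$.*

*Proof.* Fix $\lambda''\in(\lambda',\lambda)$. For large $W$, the right side of (4.2) is at most $e^{-\lambda''W}$. The integers $n$ with $W_n=W$ lie in $(e^{(W-1)/a},e^{W/a}]$. Apply Markov's inequality to the number of $W$-traps in $[-2e^{W/a},2e^{W/a}]$. It shows that the claim fails for one of these $n$ with probability at most $Ce^{-(\lambda''-\lambda')W}$, which is summable in $W$. $\square$

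From now on, let $G(R):=g([-R,R])$.

**Corollary 4.3.** *$P$-a.s., both $G(N)$ and $g([1,N])$ converge to $2$, and*
$$\lim_{N\to\infty}\big(2-G(N)\big)\log N=\lim_{N\to\infty}\big(2-g([1,N])\big)\log N=3\lambda .$$

*Proof.* Note that $g([1,N])\le G(N)\le2$. For each $\varepsilon>0$ there are arbitrarily long runs of positive columns with $w_x>1-\varepsilon$. Hence $g([1,N])\to2$ by (F1).

Let $a>1/\lambda$ and $W=\lceil a\log N\rceil$. Lemma 4.2, with $a\lambda'>1$, shows that eventually $[-N,N]$ contains no $W$-trap. By Proposition 4.1,
$$G(N)\le\gamma_W=2-\frac{3+o(1)}{a\log N}.$$

Now let $p>0$, $a<1/\lambda$ and $W=\lfloor a\log N\rfloor$. The probability that $[1,N]$ contains no run of $W$ columns with $w_x=1$ is at most $(1-p^W)^{\lfloor N/W\rfloor}$. This is summable, because $p^W\ge N^{-a\lambda}$. Hence eventually
$$g([1,N])\ge g_W=2-\frac{3+o(1)}{a\log N}.$$
Letting $a\to1/\lambda$ in the two bounds finishes the proof. $\square$

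**Proof of Theorem 1.1.** Write $g=g([1,N])$. By (2.4),
$$j_N-\frac14=\frac{2-g}{4g}=\Big(\frac18+o(1)\Big)(2-g).$$
The first claim therefore follows from Corollary 4.3.

Suppose now that $F(\varepsilon)=\varepsilon^{a+o(1)}$, and let $W=\lceil B\log N/\log\log N\rceil$. The right side of (4.2) is at most $e^{-cW\log W}$, which is less than $N^{-3}$ if $B$ is large. For such $B$, Proposition 4.1 gives $g\le\gamma_W$ eventually.

If instead $B<1/a$, then $F(1/W)^W=N^{-aB+o(1)}$. So eventually $[1,N]$ contains a run of $W$ columns with $w_x>1-1/W$, and then $g\ge(1-1/W)g_W\ge2-5/W$. $\square$

## 5. The Cost of Reaching a Bottleneck

On $\mathbb Z$, a path must travel to a trap before it can profit from it. We measure the loss in travelling by
$$\Phi(x,y):=\sup_m\big(V(x,y;m)-2m\big).$$

**Lemma 5.1.** *There is a constant $\kappa\in(0,2]$ with the following properties, $P$-a.s.*

*(a) Both $\Phi(0,x)$ and $\Phi(x,0)$ equal $-(\kappa+o(1))|x|$ as $|x|\to\infty$.*

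*(b) For each $\varepsilon>0$ there are finite $M$ and $C(\alpha)$ such that every $x$ admits an $m_x\le M|x|$ with*
$$V(0,x;m_x)\ge2m_x-(\kappa+\varepsilon)|x|-C(\alpha).$$

*Proof.* A path from $0$ to $k>0$ collects weight in each of the columns $0,\dots,k-1$. Adding the variables $Y'$ of Lemma 2.3 along the optimal path, and using (F2), we get
$$-2k\le\Phi(0,k)\le-\sum_{z=0}^{k-1}(1-w_z).$$
By (2.5), $\Phi$ is superadditive. Kingman's theorem, applied in each direction, and (2.6) give (a) with
$$-\kappa=\sup_k\frac{E_P\Phi(0,k)}k .$$
The bounds above show that $0<E_P(1-w_0)\le\kappa\le2$.

For (b), monotone convergence allows us to choose $k$ and $M\ge k$ with
$$E_P\max_{m\le M}\big(V(0,k;m)-2m\big)>-(\kappa+\varepsilon)k .$$
Cross each interval $[ik,(i+1)k]$ between $0$ and $x$ using its maximizing duration $m\le M$, and cross the remaining columns directly. The claim follows from (2.5), (2.6) and the ergodic theorem. $\square$

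We will see in Section 6 that $\kappa=4\Delta$. The next two propositions give matching bounds on passage times.

**Proposition 5.2.** *Let $\varepsilon>0$, and let $M$ be as in Lemma 5.1. Then, $\mathbb P$-a.s., for all large $n$ and all $1\le R\le n/M$,*
$$\Lambda_n\ge2n\,G(R)-2(\kappa+\varepsilon)R-n^{4/5}.$$

*Proof.* Let $I=[-R,R]$ and $h=2\lfloor\sqrt n\rfloor$. By (2.3) and (F3),
$$G(R)\,h\le E_\alpha Z^I_h\le\max_{x,y\in I}V^I(x,y;h)+C\sqrt h\log n .$$
Let $x,y$ attain the maximum. Going back and forth between them, and using (2.5) and (2.6), we find that
$$V(x,x;m)\ge G(R)\,m-Cn^{3/4}\log n\qquad\text{for all even }m\le2n .$$
Take $m=2n-2m_x\ge0$, and add the journeys from $0$ to $x$ and back given by Lemma 5.1(b). Since $G(R)\le2$,
$$V(0,0;2n)\ge2n\,G(R)-2(\kappa+\varepsilon)R-Cn^{3/4}\log n-2C(\alpha)-1 .$$
Now apply Lemma 2.2. $\square$

For the upper bound we replace the passage times of short blocks by their means, in the spirit of Alexander [1]. The means do not depend on time, which allows us to erase loops.

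**Proposition 5.3.** *Let $\zeta\in(0,1)$ and $A>0$. There is $\delta\in(0,1/5)$ such that, $\mathbb P$-a.s. for all large $n$, the following holds. For every interval $I\subset[-n,n]$, all $x,y\in I$ and all $|s|,m\le n$,*
$$L^I_s(x,y;m)\le\bar g\,m+(1-\zeta)\Phi(x,y)+n^{1-\delta},\qquad\text{where } \bar g:=\max\Big\{g(I),\,2-\frac A{\log n}\Big\}.$$

*Proof.* Let $W=\lceil(\zeta/A)\log n\rceil$. For large $n$ we have $\gamma_W\le2-2/W$, and hence
$$2(1-\zeta)+\zeta\gamma_W\le\bar g .\tag{5.1}$$
By Lemma 4.2 there is $\beta\in(0,1/10)$ such that eventually $[-2n,2n]$ contains at most $n^{1-5\beta}$ $W$-traps. Put $h=\lceil n^{2\beta}\rceil$, and write $m=qh+m_0$ with $0\le m_0<h$. Let $x_i$ be the position of the optimal path after $ih$ steps. By Lemma 2.2,
$$L^I_s(x,y;m)\le\sum_{i=1}^qV^I(x_{i-1},x_i;h)+V^I(x_q,y;m_0)+Cn^{1-\beta}\log^2n .\tag{5.2}$$

Erase loops from the sequence $x_0,\dots,x_q$. What remains is a sequence of distinct points $x=z_0,\dots,z_k=x_q$, and each pair $(z_{i-1},z_i)$ is one of the original consecutive pairs. By (2.7), each of the $q-k$ erased pairs contributes at most $\bar gh+1$ to (5.2). The remaining terms are
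$$S:=\sum_{i=1}^kV^I(z_{i-1},z_i;h)+V^I(x_q,y;m_0),$$
and their total duration is $m':=kh+m_0$.

We bound $S$ in two ways. First, by (2.5),
$$S\le V(x,y;m')\le2m'+\Phi(x,y).\tag{5.3}$$

Second, suppose that $z_{i-1}$ is at distance more than $h$ from every $W$-trap. Then Proposition 4.1 applies to $[z_{i-1}-h,z_{i-1}+h]$, and the $i$th term of $S$ is at most $\gamma_Wh+W$. Because the $z_i$ are distinct, this covers all but $(2h+W)n^{1-5\beta}+1$ terms of $S$. Each of the others is at most $2h$. Therefore
$$S\le\gamma_Wm'+Cn^{1-\beta}.\tag{5.4}$$

Average (5.3) and (5.4) with weights $1-\zeta$ and $\zeta$. By (5.1),
$$S\le\bar g\,m'+(1-\zeta)\Phi(x,y)+Cn^{1-\beta}.$$
Substituting in (5.2) proves the proposition with $\delta=\beta/2$. $\square$

## 6. Proofs of the Main Results on $\mathbb Z$

### 6.1. The Current

**Proof of Theorem 1.2.** We first prove the theorem with $\kappa/4$ in place of $\Delta$.

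Take $R=\lfloor n/\log^2n\rfloor$ in Proposition 5.2. By Corollary 4.3, $\Lambda_n\ge(4-o(1))n$, and when $p>0$,
$$T_{n+1}\ge\Lambda_n\ge4n-(6\lambda+o(1))\frac n{\log n}.\tag{6.1}$$

We turn to the upper bound. The ratio $s_0(x)/|x|$ tends to $1-2\rho_+$ as $x\to\infty$, and to $2\rho_--1$ as $x\to-\infty$. The conditions $\rho_->\frac12-\frac\kappa4$ and $\rho_+<\frac12+\frac\kappa4$ therefore give a number $\sigma$ with $0\le\sigma<\kappa/2\le1$ such that
$$s_0(x)\ge-\sigma|x|-C\qquad\text{for all }x .$$
A finite term in (2.2) has $|x|\le2n-s_0(x)$. So there is an integer $C_1$ such that every path in (2.2) has its starting time, its length and all its positions bounded in absolute value by $C_1n$.

Fix $0<A<3\lambda$, and choose $\zeta$ with $(1-\zeta)\kappa>2\sigma$. Apply Proposition 5.3 with $C_1n$ in place of $n$ and with $I=[-C_1n,C_1n]$. By Corollary 4.3, $\bar g=2-A/\log(C_1n)$ for large $n$. Since $Y_{0,2n}=O(\log n)$ a.s.,
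$$T_{n+1}\le2n\bar g+\sup_x\big\{2\sigma|x|+(1-\zeta)\Phi(x,0)\big\}+O(n^{1-\delta}).$$
The supremum is finite by Lemma 5.1(a). Letting $A\to3\lambda$ and recalling the lower bounds, we conclude that $T_n/n\to4$ and
$$\lim_{n\to\infty}\Big(4-\frac{T_n}n\Big)\log n=6\lambda .\tag{6.2}$$
Since $J(t)=n$ exactly when $T_n\le t<T_{n+1}$, inverting (6.2) gives
$$\lim_{t\to\infty}\frac{\log t}{t}\Big(J(t)-\frac t4\Big)=\frac{3\lambda}8 .$$

It remains to show that $\kappa=4\Delta$. We have just seen that $f(\rho)=1/4$ when $|\rho-\frac12|<\kappa/4$, so $\Delta\ge\kappa/4$.

Conversely, suppose that $f(\rho)=1/4$, and start from a configuration with $\rho_-=\rho_+=\rho$. Put $v=|1-2\rho|<1$. Let $|x|\to\infty$ in a direction for which $s_0(x)=-(v+o(1))|x|$. With $m_x$ as in Lemma 5.1(b), the number $s:=s_0(x)+m_x$ is even. It is comparable to $|x|$, because $|x|\le m_x\le M|x|$. By (2.2), (2.6) and Lemma 2.2,
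$$T(0,s)\ge2m_x-(\kappa+\varepsilon+o(1))|x|=2s+(2v-\kappa-\varepsilon-o(1))|x| .$$
On the other hand, $f(\rho)=1/4$ implies that $T(0,s)/s\to2$ in probability. Hence $2v\le\kappa+\varepsilon$ for every $\varepsilon>0$, which gives $\Delta\le\kappa/4$. $\square$

### 6.2. The Distance to the Bottleneck

**Proof of Theorem 1.3.** Put $D_n:=2-\Lambda_n/2n$. By (6.2) for the step configuration,
$$D_n=\frac{3\lambda+o(1)}{\log n}.\tag{6.3}$$
Let $R'_n:=\max\{R_n,\lceil\sqrt n\rceil\}\le n$. It suffices to prove the three assertions for $R'_n$.

Fix $\varepsilon\in(0,\kappa)$, and choose $\zeta$ with $(1-\zeta)\kappa>\kappa-\varepsilon$. Split the optimal path at a point at distance $R_n$ from the origin. Apply Proposition 5.3 to both parts, with $2n$ in place of $n$, with $I=[-R'_n,R'_n]$ and with $A=8\lambda$. Since $R_n'\ge\sqrt n$, Corollary 4.3 shows that $\bar g=G(R'_n)$ for large $n$. Using Lemma 5.1(a), we obtain
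$$\frac{\Lambda_n}{2n}\le G(R'_n)-(\kappa-\varepsilon)\frac{R'_n}n+O(n^{-\delta}).\tag{6.4}$$
Compare this with (6.3) and Corollary 4.3. Dropping the negative term shows that $R'_n=n^{1-o(1)}$. Replacing $G(R'_n)$ by $G(n)$ shows that $R'_n=o(n/\log n)$.

We may therefore apply Proposition 5.2 with $R=R'_n$ at any time $n'\in[n/2,2n]$. Combining it with (6.4) gives
$$D_n-D_{n'}\ge\Big(\frac{\kappa-\varepsilon}n-\frac{\kappa+\varepsilon}{n'}\Big)R'_n-O(n^{-\delta}).$$
For real $t$, write $D(t)=D_{\lfloor t\rfloor}$ and $R(t)=R'_{\lfloor t\rfloor}$. Fix $\tau\in(1,2)$, and take $n'=\lfloor\tau t\rfloor$ and $n'=\lfloor t/\tau\rfloor$ in turn. Then
$$D(t)-D(\tau t)\ge\Big(\kappa-\varepsilon-\frac{\kappa+\varepsilon}\tau\Big)\frac{R(t)}t-O(t^{-\delta}),$$
$$D(t/\tau)-D(t)\le\big((\kappa+\varepsilon)\tau-\kappa+\varepsilon\big)\frac{R(t)}t+O(t^{-\delta}).$$

Integrate both inequalities against $dt/t$ over $[N,\infty)$. Since $D(t)\to0$, the left sides telescope to the integrals of $D(t)/t$ over $[N,\tau N]$ and $[N/\tau,N]$. By (6.3), each of these equals $(3\lambda\log\tau+o(1))/\log N$. Letting $\varepsilon\to0$, we see that every limit point of $\log N\int_N^\infty R(t)\,t^{-2}\,dt$ lies between
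$$\frac{3\lambda\log\tau}{\kappa(\tau-1)}\qquad\text{and}\qquad\frac{3\lambda\log\tau}{\kappa(1-1/\tau)} .$$
As $\tau\to1$, both bounds tend to $3\lambda/\kappa=3\lambda/(4\Delta)$. $\square$

### 6.3. Quenched Fluctuations

**Proof of Theorem 1.4.** The variance bound follows from (F3). Since $T_{n+1}-\Lambda_n$ is independent of $\Lambda_n$, it is enough to prove the second claim for $\Lambda_n$. We may assume that $\varepsilon<1/2$.

We first show that most of the weight is collected in a small set of columns. Let
$$W=\Big\lceil\frac{(1-\varepsilon/4)\log n}{\lambda}\Big\rceil,\qquad h=\lceil n^{\varepsilon/4}\rceil .$$
Let $B_n$ be the set of columns within distance $2h$ of a $W$-trap in $[-2n,2n]$. This set depends only on $\alpha$. By Lemma 4.2 there are eventually at most $n^{\varepsilon/2}$ such traps, so $|B_n|\le n^{\varepsilon}$.

Cut the optimal path into blocks of $h$ steps, leaving a remainder of weight $O(h)$. By Lemma 2.2 and (2.7), every block has weight at most $G(n)h+o(h/\log n)$. A block that is not contained in $B_n$ starts at distance more than $h$ from all $W$-traps. By Proposition 4.1, its weight is at most $\gamma_Wh+o(h/\log n)$.

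Corollary 4.3 and (6.3) give
$$\gamma_W\le G(n)-\frac c{\log n},\qquad \Lambda_n=2n\,G(n)+o\Big(\frac n{\log n}\Big).$$
It follows that the blocks not contained in $B_n$ have total duration $o(n)$, and hence total weight $o(n)$. Thus, for $P$-a.e. $\alpha$, the optimal path collects weight at least $3n$ in $B_n$ with $P_\alpha$-probability tending to one.

We finish with a coupling argument of the kind developed by Chatterjee [5]. Fix an integer $K$. For $0\le j\le K$, let $\Lambda^{(j)}_n$ be the passage time obtained after multiplying each $Y_{x,s}$ with $x\in B_n$ and $0\le s<2n$ by $1+jn^{-1/2-\varepsilon}$. At most $2n^{1+\varepsilon}$ variables are changed. By Pinsker's inequality, the total variation distance between the laws of $\Lambda^{(j)}_n$ and $\Lambda_n$ is at most $CKn^{-\varepsilon/2}$.

The sequence $j\mapsto\Lambda^{(j)}_n$ is convex. On the event described above, its first increment is at least $3n^{1/2-\varepsilon}$, and therefore so are all its increments. At most one of its $K+1$ terms can then lie within $n^{1/2-\varepsilon}$ of a given number $u$. Hence
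$$\limsup_{n\to\infty}\ \sup_uP_\alpha\big(|\Lambda_n-u|\le n^{1/2-\varepsilon}\big)\le\frac1{K+1}.$$
Since $K$ is arbitrary, the proof is complete. $\square$
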